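# Maximum approximate entropy and r threshold: limit laws, classification errors and the Kolmogorov–Sinai entropy

Claude

*Autonomous unpublished manuscript*

## Abstract

The maximum of approximate entropy, $ApEn_{max}$, and the threshold at which it is reached, $r_{max}$, are used to classify noisy time series. Their joint use is supported by simulations, and the relation of $r_{max}$ to the complexity of the source has remained open. Here we derive the limit behavior of both estimators for signals in white Gaussian noise of any positive level. For a fixed embedding dimension $m$ and data length $N$, $r_{max}$ decays as $N^{-1/(m+1)}$ and $ApEn_{max}$ grows as $\ln N/(m+1)$, with explicit constants. The conditional mutual information at lag $k$ enters $ApEn_{max}$ with weight $k/(m+1)$, and $\ln r_{max}$ with the complementary weight. As a consequence, there are problems in which a threshold on either feature is arbitrarily close to chance, while a linear classifier on both has error at most $\exp(-cN/\ln^2N)$. For hyperbolic dynamics with $m$ proportional to $\ln N$, the limit of $ApEn_{max}$ does not depend on the system. In that regime $r_{max}$ yields a lower bound on the Kolmogorov–Sinai entropy, which becomes exact for weak noise and long enough records.

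## 1. Introduction

Changes in the regularity of a signal often reveal changes in the system that produces it. Pincus proposed approximate entropy (*ApEn*) to quantify them in finite noisy records [1]. The statistic depends on an embedding dimension $m$ and a threshold $r$, and it is biased by self-matches [2]. To avoid choosing $r$, Lu et al. and Chon et al. recommended its maximum over all thresholds, $ApEn_{max}$ [3, 4].

Restrepo, Schlotthauer and Torres [5] found that the maximizing threshold $r_{max}$ is itself a useful feature. In their simulations with additive noise, a linear classifier did better with both features than with either one. They left open the link between $r_{max}$ and complexity. Later studies combined several embedding dimensions [6] or used the whole entropy profile [7], and also relied on empirical evaluation.

The available theory addresses other limits. It covers finite alphabets [8], autoregressive models [9], and the limit $N\to\infty$ followed by $r\to0$, in which $ApEn+\ln 2r$ tends to a conditional differential entropy [10, 11]. In that limit the profile diverges and has no maximum. The maximum is created by self-matches, in a regime where their effect does not vanish. We know of no earlier limit theorem for its height or its position.

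In this paper we prove such theorems. They identify what each estimator measures, and they turn the advantage observed in [5] into a proved separation of misclassification rates. They also relate $r_{max}$ to the Kolmogorov–Sinai (*K-S*) entropy.

Section 2 reviews the role of the parameters and gives the signal models and the basic estimate. Section 3 states, proves and discusses the results. Section 4 concludes.

## 2. Methods

For a time series $u_1,\dots,u_N$ and a fixed lag $\tau$, let $x_i^d=(u_i,u_{i+\tau},\dots,u_{i+(d-1)\tau})$, with $1\le i\le n_d=N-(d-1)\tau$. Two vectors *match* if their distance in the maximum norm is at most $r$. Let $c_i^d(r)$ count the vectors that match $x_i^d$, itself included. The definition in [1] is

$$
ApEn(m,r,N)=\Lambda_m(r)-\Lambda_{m+1}(r)-\ln\frac{n_m}{n_{m+1}},\qquad \Lambda_d(r)=\frac1{n_d}\sum_{i=1}^{n_d}\ln c_i^d(r). \tag{1}
$$

Each $\Lambda_d$ is a nonnegative, nondecreasing step function. We write $r_{max}$ for any maximizer of (1). The letters $c$ and $C$ denote positive constants that do not depend on $N$ and may change from line to line.

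### 2.1. Embedding dimension ($m$)

Most applications take $m=2$ or $3$, and we describe them by keeping $m$ fixed as $N$ grows. In [5], values up to $m=20$ were useful with $N=5000$, so that $m$ exceeded $\ln N$. We describe this situation by letting $\ln N/m\to R\in(0,\infty)$. This scaling is familiar from recurrence times and approximate pattern matching [12, 13].

### 2.2. Threshold ($r$)

The formulas for $r_{max}$ in [3, 4] were fitted to simulations, and depend on the length through a factor $N^{-1/4}$. For infinite data and large $m$, the entropy as a function of $r$ is the $\varepsilon$-entropy of Cohen and Procaccia [14, 15]. The threshold dependence of correlation sums has been used to estimate noise levels and the correlation entropy [16–18].

Rescaling the series rescales $r_{max}$ and leaves $ApEn_{max}$ unchanged. We therefore state the results in the original units.

### 2.3. Signal models

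Throughout,

$$u_k=s_k+\sigma\xi_k,\qquad \sigma>0,$$

where the $\xi_k$ are independent standard normal variables, independent of the clean signal $s$. Except in Section 3.4, the proofs take $\sigma=1$, which is a choice of units.

For fixed $m$, we need only the convergence of the empirical distribution of the clean delay vectors.

For growing $m$, we use a *hyperbolic signal* $s_k=F(T^k\omega)$. Here $T$ is a two-sided mixing subshift of finite type, $F$ is Hölder continuous, and $\omega$ follows the Gibbs measure $\nu$ of a Hölder potential $\varphi$. This class contains Hölder observables of mixing Axiom A attractors with their physical measure, smooth expanding circle maps, and the logistic map with parameter 4. We use two standard properties [19, 20].

* **(G1)** There is $\gamma<1$ such that $|\nu(E\cap E')-\nu(E)\nu(E')|\le C\gamma^k\nu(E)\nu(E')$ whenever $E$ depends on the symbols at times $\le0$ and $E'$ on those at times $\ge k$.
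* **(G2)** Given that $\omega$ agrees with $\eta$ outside a finite interval, each admissible $\omega$ has probability proportional to $\exp\sum_{k\in\mathbb Z}[\varphi(T^k\omega)-\varphi(T^k\eta)]$.

### 2.4. Neighbor counts

For a Poisson variable $Z$ of mean $\lambda$, define

$$
g(\lambda)=\mathbb E\ln(1+Z),\qquad \psi(\lambda)=\lambda g'(\lambda)=\mathbb E\,[Z\ln(1+1/Z)],
$$

where the last integrand is $0$ at $Z=0$. Since $z\ln(1+1/z)$ increases from 0 to 1, so does $\psi$, strictly. Jensen's inequality and $\mathbb E(1+Z)^{-1}\le1/\lambda$ give $\ln\lambda\le g(\lambda)\le\ln(1+\lambda)$. Moreover $0<g'\le\min(1,1/\lambda)\le2/\sqrt{1+\lambda}$, so

$$|g(\lambda')-g(\lambda)|\le4|\lambda'-\lambda|/\sqrt{1+\lambda}. \tag{2}$$

Let $\phi$ be the standard normal density, and put

$$
p_r(x)=\Pr(|x+\xi|\le r)=e^{-x^2/2}\int_{-r}^r\phi(y)\cosh(xy)\,dy .
$$

The function $p_r$ is even and decreases in $|x|$. The integral is log-convex in $x$, and $\cosh(xy)$ increases in $|x|$ and $|y|$. It follows that

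$$
|(\ln p_r)'(x)|\le|x|,\qquad(\ln p_r)''\ge-1,\qquad \frac{p_{r'}(x)}{p_r(x)}\ge\frac{p_{r'}(0)}{p_r(0)}>1\quad(r'>r). \tag{3}
$$

Fix a clean record with delay vectors $y_j\in\mathbb R^d$, and write $n=n_d$. Set

$$
\pi(z)=\prod_{l=1}^dp_r(z_l),\quad \lambda(x)=\sum_{j=1}^n\pi(x-y_j),\quad G_d(r)=\frac1n\sum_{i=1}^n\mathbb E_\xi\, g(\lambda(x_i^d)),\quad q=p_{2r}(0).
$$

Thus $\lambda(x)$ is the expected number of matches of a point $x$. Local Poisson approximation is standard for independent points [21]. The next lemma handles overlapping delay vectors and keeps track of the dimension.

**Lemma 1.** *Let $n\ge\max(3,N/2)$. For every clean record and all $r,\varepsilon>0$, with an absolute constant $C$:*

*(a)* $|\mathbb E_\xi\Lambda_d-G_d|\le Cd\,q^d\ln n+1/n$;

*(b)* $\Pr_\xi(|\Lambda_d-\mathbb E_\xi\Lambda_d|>\varepsilon)\le2\exp\{-\varepsilon^2n/[d^2(\ln n+2^d)^2]\}$;

*(c)* $\operatorname{Var}_\xi\Lambda_d\le Cd^4(q^d+n^{-1}\ln^2n)$.

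*Proof.* We omit the superscript $d$. For $j>i$, each successive coordinate of $x_j-x_i$ contains a noise variable absent from the preceding ones. Hence

$$\Pr(\|x_j-x_i\|\le2r)\le q^d\qquad(j\neq i). \tag{4}$$

(a) Say that two vectors *overlap* if they share a sample. Each vector overlaps at most $2d-1$ vectors. Condition on $x_i=x$, and let $W$ count the matches among the vectors that do not overlap $x_i$. Write $\pi_j=\pi(x-y_j)\le q^d$ and $\lambda'=\mathbb EW$. The Chen–Stein theorem for locally dependent indicators [22] gives

$$
d_{TV}(W,\mathrm{Poisson}(\lambda'))\le\frac1{\lambda'}\Big(\sum_{j,j'}\pi_j\pi_{j'}+\sum_{j\ne j'}\Pr(x_j\text{ and }x_{j'}\text{ match }x)\Big),
$$

where both sums run over overlapping pairs of the vectors that enter $W$. The first sum is at most $2dq^d\lambda'$.

In the second sum, let $j'=j\pm k\tau$. The vector $x_{j'}$ has $k$ samples that are not in $x_j$, so the term is at most $\pi_jq^k$. It vanishes unless all coordinates of $x$ that are $k$ places apart differ by at most $2r$. For $x=x_i$ this has probability at most $q^{d-k}$, by (4) in dimension $d-k$. Averaging over $x_i$ gives $\mathbb E\,d_{TV}\le4dq^d$.

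Apply this bound to the function $\ln(1+\min(w,2n))$. The truncation does not affect $W$, and changes the Poisson expectation by at most $\mathbb E(Z-2n)^+/(2n)\le1/n$. Finally, restoring the overlapping vectors changes each of $\mathbb E\ln(1+W)$ and $g(\lambda')$ by at most $2dq^d$.

(b) In any family of at most $n$ vectors, deleting $x_j$ lowers $\sum_i\ln c_i$ by

$$
\ln c_j+\sum_{i\ne j\text{ matching }j}\ln\frac{c_i}{c_i-1}\ \le\ \ln n+2^d . \tag{5}
$$

To see this, split the ball around $x_j$ into $2^d$ cubes of side $r$. The vectors in one cube all match each other, so their values of $1/(c_i-1)$ add up to at most 1. One sample enters at most $d$ vectors, so changing it changes $n\Lambda_d$ by at most $d(\ln n+2^d)$. The bounded differences inequality [23] gives (b).

(c) Let $S_k$ index the vectors that contain $u_k$. Let $D_k$ be the decrease of $\sum_i\ln c_i$ when these vectors are deleted. The Efron–Stein inequality [23] gives $\operatorname{Var}(n\Lambda_d)\le\sum_k\mathbb ED_k^2$.

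A surviving count $c_i$ loses some $e\le d$, and $\ln[c_i/(c_i-e)]\le(d+1)e/c_i$. Therefore

$$
D_k\le d\ln n+(d+1)\sum_{j\in S_k}w_j,\qquad w_j=\sum_{i\text{ matching }j}\frac1{c_i},
$$

and $\sum_kD_k^2\le2Nd^2\ln^2n+2d^2(d+1)^2\sum_jw_j^2$. Two vectors $x_i,x_{i'}$ have at most $c_ic_{i'}$ common matches, and none if they are more than $2r$ apart. So $\sum_jw_j^2$ is at most the number of ordered pairs within distance $2r$. By (4), its mean is at most $n+n^2q^d$. ∎

## 3. Results and Discussion

### 3.1. Fixed embedding dimension

Let $(S_k)$ be a stationary process of finite variance, and let $\mu$ be the law of $(S_0,S_\tau,\dots,S_{m\tau})$. Put $U_k=S_{k\tau}+\sigma\xi_k$. Denote by $f_d$ and $H_d$ the density and the differential entropy of $(U_0,\dots,U_{d-1})$. Define

$$
I_k=I(U_0;U_k\mid U_1,\dots,U_{k-1}),\qquad J=-\ln f_{m+1}(U_0,\dots,U_m)-H_{m+1}.
$$

So $I_k$ is the conditional mutual information at lag $k$, and $J$ is the centered information content of a delay vector. Let $\kappa$ be the unique positive root of

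$$\mathbb E\,\psi(\kappa e^{-J})=\frac m{m+1},$$

and put $a=\frac m{m+1}\ln\kappa-\mathbb E\,g(\kappa e^{-J})$. Both numbers depend only on $m$ and on the law of $J$. Finally, set

$$
A=a-\sum_{k=1}^m\frac k{m+1}I_k,\qquad B=\frac{\ln\kappa}{m+1}+H_1-\ln2-\sum_{k=1}^m\Big(1-\frac k{m+1}\Big)I_k. \tag{6}
$$

Let $\mu_N$ be the empirical distribution of the clean $(m+1)$-dimensional delay vectors, and $W_2$ the quadratic Wasserstein distance.

**Theorem 1.** *Fix $m\ge1$ and maximize (1) over all $r>0$. For every $\varepsilon>0$ there are $\delta,c,N_0>0$ with the following property. If $N\ge N_0$ and the clean record satisfies $W_2(\mu_N,\mu)\le\delta$, then, with probability at least $1-e^{-cN/\ln^2N}$,*

$$
\Big|ApEn_{max}-\frac{\ln N}{m+1}-A\Big|\le\varepsilon,\qquad\Big|\ln r_{max}+\frac{\ln N}{m+1}-B\Big|\le\varepsilon .
$$

*In particular, both differences tend to zero almost surely for every stationary ergodic signal of finite variance.*

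*Proof.* Write $r_t=\frac12(t/N)^{1/(m+1)}$.

*Step 1: the profile at the scale $r_t$.* Take any sequence of clean records with $W_2(\mu_N,\mu)\to0$. This implies $\max_ks_k^2=o(N)$, so the empirical distribution of the clean $m$-vectors also converges in $W_2$.

For $d\in\{m,m+1\}$, let $f_{d,N}$ be the average of the densities of the $x_i^d$. It is the clean empirical distribution convolved with a Gaussian. These densities are therefore uniformly Lipschitz, and converge to $f_d$ uniformly and in $L^1$. At $r=r_t$,

$$
G_d=\int g(M_d\tilde f_{d,N})\,f_{d,N}\,dx,\qquad M_d=n_d(2r_t)^d,
$$

where $\tilde f_{d,N}(x)$ is the mean of $f_{d,N}$ over the ball of radius $r_t$ around $x$. It also tends to $f_d$ uniformly.

For $d=m+1$ we have $M_d\to t$. For $d=m$ we have $M_m\to\infty$ and

$$\ln\tilde f_{m,N}\le g(M_m\tilde f_{m,N})-\ln M_m\le\ln(\tilde f_{m,N}+1/M_m).$$

The middle term tends to $\ln f_m$ locally uniformly. Its modulus is at most $C(1+\|x\|^2)$, because half of the clean vectors lie in a fixed ball. Convergence in $W_2$ makes this bound uniformly integrable.

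The error in Lemma 1(a) tends to zero, since $q\le2r_t$. We obtain

$$
\mathbb E_\xi\Lambda_{m+1}(r_t)\to\int g(tf_{m+1})f_{m+1},\qquad \mathbb E_\xi\Lambda_m(r_t)-\frac{\ln N}{m+1}\to\frac m{m+1}\ln t-H_m. \tag{7}
$$

Let $\Gamma(t)$ be the second limit minus the first. Then

$$t\,\Gamma'(t)=\frac m{m+1}-\int\psi(tf_{m+1})f_{m+1},$$

which decreases strictly from $m/(m+1)$ to $-1/(m+1)$. Hence $\Gamma$ has the unique maximizer $t_*=\kappa e^{H_{m+1}}$, and $\Gamma(t_*)=a+\frac m{m+1}H_{m+1}-H_m$. The chain rule gives $H_d=dH_1-\sum_{k<d}(d-k)I_k$. Substituting it shows that $\Gamma(t_*)=A$ and $\ln r_{t_*}=B-\ln N/(m+1)$.

*Step 2: large thresholds.* Delete the last $\tau$ vectors of dimension $m$, so that both dimensions have $n=n_{m+1}$ vectors. By (5), this changes $\Lambda_m$ by $O(\ln N/N)$, uniformly in $r$.

Divide space into a grid of side $r$, and let $e_i^d$ count the vectors in the cell of $x_i^d$. Clearly $c_i^{m+1}\ge e_i^{m+1}$. The matches of $x_i^m$ lie in the block of $3^m$ cells centered on its own, so $\sum_ic_i^m/e_i^m\le3^mn$. By Jensen's inequality,

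$$
\frac1n\sum_i\ln\frac{c_i^m}{c_i^{m+1}}\le m\ln3+\frac1n\sum_i\ln\frac{e_i^m}{e_i^{m+1}}.
$$

The last average is an empirical conditional entropy of the integer $\lfloor u_{i+m\tau}/r\rfloor$. An integer variable of variance $V$ has entropy at most $\frac12\ln[2\pi e(V+\frac1{12})]$ [24]. If $v$ is the root mean square of the samples $u_{i+m\tau}$, it follows that

$$ApEn(m,r,N)\le m\ln3+2+\ln(1+v/r)+O(\ln N/N)\quad\text{for all }r>0. \tag{8}$$

When $\delta\le1$, we have $v\le C$ outside an event of probability $e^{-cN}$. By (8), we can then fix $t_2>t_*$ so that $ApEn-\ln N/(m+1)\le A-1$ for all $r\ge r_{t_2}$ and large $N$.

*Step 3: small thresholds and uniformity.* Fix $t_1<t_*$ with $\frac m{m+1}\ln t_1-H_m\le A-2$. For $r\le r_{t_1}$ we have $ApEn\le\Lambda_m(r_{t_1})$.

Given a small $\eta>0$, choose a finite grid in $[t_1,t_2]$, including the end points, such that each limit in (7) changes by at most $\eta$ between consecutive points. Since (7) holds along every sequence of records with $W_2\to0$, there are $\delta$ and $N_0$ for which its errors on the grid are at most $\eta$.

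By Lemma 1(b), the fluctuations on the grid are also at most $\eta$, with probability at least $1-e^{-cN/\ln^2N}$. On this event, the monotonicity of $\Lambda_m$ and $\Lambda_{m+1}$ gives

$$\sup_{t_1\le t\le t_2}\Big|ApEn(m,r_t,N)-\frac{\ln N}{m+1}-\Gamma(t)\Big|\le7\eta.$$

Outside this range, $ApEn-\ln N/(m+1)\le A-1$. Since $t_*$ is the unique maximizer of $\Gamma$, a small enough $\eta$ gives both inequalities. The almost sure statement follows from the ergodic theorem and the Borel–Cantelli lemma. ∎

Theorem 1 shows that the exponent $-1/4$ of [3, 4] is asymptotically correct only for $m=3$. Equation (6) also explains why the two estimators complement each other: $ApEn_{max}$ gives most weight to the longest lags in the delay vector, and $r_{max}$ to the shortest.

For a Gaussian signal, $2J+m+1$ is a chi-square variable with $m+1$ degrees of freedom. Hence $\kappa=\kappa_m$ and $a=a_m$ are universal constants. Also $I_k=-\frac12\ln(1-\alpha_k^2)$, where the $\alpha_k$ are the partial autocorrelations of $(U_k)$. If $SD$ is the standard deviation of the observed series, then

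$$
\begin{aligned}
ApEn_{max}&=\frac{\ln N}{m+1}+a_m+\frac1{2(m+1)}\sum_{k=1}^mk\ln(1-\alpha_k^2)+o(1),\\
\frac{r_{max}}{SD}&=(1+o(1))\sqrt{\frac{\pi e}2}\Big(\frac{\kappa_m}N\Big)^{\frac1{m+1}}\prod_{k=1}^m(1-\alpha_k^2)^{\frac{m+1-k}{2(m+1)}} .
\end{aligned} \tag{9}
$$

### 3.2. Misclassification rates

The comparison in [5] is between linear classifiers. With a single feature, such a classifier is a threshold rule. The gain from using both features can be almost the largest possible.

**Corollary 1.** *Fix $m\ge2$, an integer $L\ge1$, and any signal and noise powers $\sigma_s^2,\sigma^2>0$. There are $2L$ stationary Gaussian signals of power $\sigma_s^2$, divided into two classes of $L$, with the following properties when one of them is drawn uniformly.*

*(a) Every sequence of threshold rules on $ApEn_{max}$ alone, or on $r_{max}$ alone, has misclassification rate at least $\frac12-\frac1{2L}-o(1)$.*

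*(b) A linear classifier on $(ApEn_{max},r_{max})$ has misclassification rate at most $e^{-cN/\ln^2N}$ for large $N$.*

*The same holds if each record is normalized to unit energy.*

*Proof.* Small partial autocorrelations $\alpha_1,\dots,\alpha_m$ correspond to small autocorrelations $\varrho_1,\dots,\varrho_m$ of $(U_k)$. These are realized by the centered Gaussian signal with spectral density

$$\sigma_s^2+2(\sigma_s^2+\sigma^2)\sum_{k=1}^m\varrho_k\cos(k\tau\vartheta),\qquad \vartheta\in[-\pi,\pi],$$

which lies between $0$ and $2\sigma_s^2$. We may thus choose any small positive $I_1,I_m$ and set the other $I_k$ to zero. By (6), $A$ and $B$ are nonconstant affine functions of $I_1+mI_m$ and of $mI_1+I_m$, respectively. For $m\ge2$, the attainable points $(A,e^B)$ therefore contain an open set.

In this set choose $z_j=z_0+\eta\,(j,\;j+(-1)^j/4)$ for $j=1,\dots,2L$, with $\eta>0$ small. Assign the classes by the parity of $j$. For the $j$-th signal, Theorem 1 gives

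$$\big(ApEn_{max}-\ln N/(m+1),\;N^{1/(m+1)}r_{max}\big)\to z_j .$$

The classes alternate along each coordinate, so any cut of that ordering misclassifies at least $L-1$ of the $2L$ points. A threshold can be close to only one of the points, and placing that point on either side gives such a cut. This proves (a).

The difference of the two coordinates separates the classes with a positive margin. Moreover, $W_2(\mu_N,\mu)$ tends to zero in probability and is a $CN^{-1/2}$-Lipschitz function of the clean record. The covariance matrix of this record has norm at most $2\sigma_s^2$, so Gaussian concentration [23] gives $\Pr(W_2>\delta)\le e^{-cN}$. Theorem 1 now proves (b).

By the same concentration inequality, the root mean square of the record is close to $\sqrt{\sigma_s^2+\sigma^2}$ outside an event of exponentially small probability. This covers normalization. ∎

The exponent in (b) is optimal up to the logarithms. The laws of two such records have relative entropy $O(N)$, so no classifier, even one that uses the whole record, has error below $e^{-CN}$. The pair is not a complete description of the dynamics, however. For example, the limits in (9) do not depend on the signs of the $\alpha_k$.

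### 3.3. Large embedding dimension

From now on the signal is hyperbolic, and $U_k=F(T^{k\tau}\omega)+\sigma\xi_k$ for $k\in\mathbb Z$. Let $P_d(r)$ be the probability that an independent copy of $(U_0,\dots,U_{d-1})$ matches this vector. It is a random variable. We first show that the $\varepsilon$-entropy exists as a limit of increments, which is what (1) requires.

**Lemma 2.** *There is a continuous, strictly decreasing bijection $K:(0,\infty)\to(0,\infty)$ such that $\mathbb E\ln(P_d/P_{d+1})\to K$ uniformly on compact sets. For each $r$, $-d^{-1}\ln P_d(r)\to K(r)$ in $L^1$.*

*Proof.* By grouping symbols in blocks of length $\tau$, we may assume $\tau=1$. Given $(U_k)$, define a probability measure and a random variable by

$$
Q_{d,r}(d\omega')\propto\prod_{k=-d}^{-1}p_r(U_k-F(T^k\omega'))\,\nu(d\omega'),\qquad Y_d(r)=-\ln\int p_r(U_0-F)\,dQ_{d,r}.
$$

Then $\ln(P_d/P_{d+1})$ is $Y_d$ shifted by $d$ time steps, and

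$$-\ln p_r(0)\le Y_d(r)\le\bar Y(r):=-\ln p_r(|U_0|+\|F\|_\infty). \tag{10}$$

The upper bound is integrable and decreases to 0 as $r\to\infty$.

The measure $Q_{d,r}$ satisfies (G2) with the potential $\varphi_k=\varphi+\ln p_r(U_k-F)$ at times $-d\le k<0$, and $\varphi_k=\varphi$ at other times. By (3), there is $\theta<1$ such that $\varphi_k$ varies by at most $C(1+|U_k|)\theta^l$ among sequences that agree at all times in $(-l,l)$. This bound does not depend on $r$. Put

$$V_i=\sum_{k\in\mathbb Z}(1+|U_k|)\,\theta^{|k-i|}.$$

The sequence $(V_i)$ is stationary and almost surely finite. By recurrence, it is almost surely bounded along some sequences tending to $+\infty$ and to $-\infty$. Fix such a realization.

Let $d\to\infty$ and $r_d\to r>0$. The conditional distributions of $Q_{d,r_d}$ on a finite interval are continuous in the outside symbols. Since the $V_i$ are finite, they converge uniformly to those defined with $d=\infty$ and threshold $r$. Every weak limit point therefore lies in the compact convex set $\mathcal G$ of measures having these conditional distributions.

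We show that $\mathcal G$ is a single point, following the classical argument for one-dimensional Gibbs states [25]. Choose $\ell$ so that any two symbols can be joined by an admissible word with $\ell$ symbols between them. For an admissible word $w$ on $[i,j]$, fix an extension $\omega^w$ and put $\mathcal W(w)=\exp\sum_{k=i}^j\varphi_k(T^k\omega^w)$. If $\omega'$ equals $w$ on $[i,j]$ and equals $\eta$ outside $[i-\ell,j+\ell]$, the variation bound gives

$$
\sum_{k\in\mathbb Z}[\varphi_k(T^k\omega')-\varphi_k(T^k\eta)]=\ln\mathcal W(w)-\sum_{k=i}^j\varphi_k(T^k\eta)+O(V_i+V_j).
$$

The number of such $\omega'$ is between 1 and a constant. Hence every $Q\in\mathcal G$ satisfies

$$Q(w)=e^{O(V_i+V_j)}\,\mathcal W(w)\Big/\sum_{w'}\mathcal W(w').$$

Let $i\to-\infty$ and $j\to\infty$ with $V_i,V_j$ bounded. We find $C'>1$ such that $Q\le C'Q'$ for all $Q,Q'\in\mathcal G$. Then $(C'Q'-Q)/(C'-1)$ belongs to $\mathcal G$. Taking $Q'$ to be an extreme point forces $Q=Q'$.

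It follows that $Y_d(r_d)$ has a limit $Y(r)$ that depends only on $r$. Equivalently, $Y_d\to Y$ uniformly on compact sets, with $Y$ continuous. By (10) and dominated convergence, the first limit in the lemma holds with the continuous function $K=\mathbb EY$.

Next, $-\ln P_d$ is the sum of the shifted variables $Y_0,\dots,Y_{d-1}$. Since $Y_k\to Y$ in $L^1$, the ergodic theorem gives the second limit. Combining it with (3) yields $K(r)-K(r')\ge\ln[p_{r'}(0)/p_r(0)]>0$ for $r'>r$. Finally, (10) shows that $K(0+)=\infty$ and $K(\infty)=0$. ∎

**Theorem 2.** *Let the signal be hyperbolic, let $\ln N/m\to R\in(0,\infty)$, and put $r_\infty=K^{-1}(R)$. Maximize (1) over any fixed range $(0,\bar r]$ with $r_\infty<\bar r<\infty$. Then, in probability,*

$$ApEn_{max}\to R,\qquad r_{max}\to r_\infty .$$

*For fixed $r$, $ApEn(m,r,N)$ tends to $0$ if $r<r_\infty$, and to $K(r)$ if $r>r_\infty$.*

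*Proof. Step 1: a deterministic approximation.* Let $d\in\{m,m+1\}$ and $n=n_d$. We claim that

$$\sup_{r\le\bar r}\mathbb E\,\big|\Lambda_d(r)-\mathbb E\,g(NP_d(r))\big|=O(N^{-c}). \tag{11}$$

Here $q^d\le p_{2\bar r}(0)^d\le N^{-c}$. By Lemma 1(a) and (c), it suffices to prove (11) with $G_d$ in place of $\Lambda_d$.

Replace $F$ by a function of the symbols in $[-L,L]$, where $L$ is a large multiple of $\ln N$. The signal changes by $O(N^{-10})$. Since $p_r$ and $g$ are 1-Lipschitz, $G_d$ and $\mathbb Eg(NP_d)$ change by $O(N^{-8})$.

Call two indices *distant* if they differ by more than $D=3L+d\tau$. By (G1), two or three clean vectors with mutually distant indices have a joint law within $O(N^{-10})$ of the product law, in total variation. Put $\bar\pi(x)=\mathbb E\pi(x-y_1)$, so that $\bar\pi(x_i)$ has the law of $P_d$. For fixed $i$, let

$$\zeta_j=\frac{\pi(x_i-y_j)-\bar\pi(x_i)}{\sqrt{1+n\bar\pi(x_i)}} .$$

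Since $0\le\pi\le q^d$, we have three bounds:

* $|\zeta_j|\le q^d$ for all $j$;
* $\mathbb E\zeta_j^2\le q^d/n+O(N^{-10})$ if $j$ is distant from $i$;
* $\mathbb E\zeta_j\zeta_{j'}=O(N^{-10})$ if $i,j,j'$ are mutually distant.

Use the first bound for the indices near $i$. Among the other indices, use $2|\zeta_j\zeta_{j'}|\le\zeta_j^2+\zeta_{j'}^2$ for the pairs that are not distant. This gives $\mathbb E(\sum_j\zeta_j)^2\le CD^2q^d+O(N^{-8})$.

By (2), $G_d$ is then within $O(N^{-c})$, in $L^1$, of $n^{-1}\sum_i\mathbb E_\xi\, g(n\bar\pi(x_i))$. This average has mean $\mathbb Eg(nP_d)$. Its terms are bounded by $\ln(1+n)$, so (G1) bounds its variance by $CD\ln^2N/N$. Replacing $n$ by $N$ costs at most $\ln(N/n)$, because $\psi\le1$. This proves (11).

The function $\mathbb Eg(NP_d(r))$ is continuous and nondecreasing. It vanishes at $r=0$ and is at most $\ln(1+N)$. We can therefore divide $[0,\bar r]$ into $O(\ln^2N)$ intervals on each of which it rises by at most $1/\ln N$. Apply (11) and Markov's inequality at the end points, and monotonicity between them. It follows that, in probability,

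$$
\sup_{r\le\bar r}|ApEn(m,r,N)-\mathcal A_N(r)|\to0,\qquad\mathcal A_N=\mathbb E[g(NP_m)-g(NP_{m+1})].
$$

*Step 2: the limit profile.* Put $\Delta=\ln(P_m/P_{m+1})\ge0$. Since $\psi$ is increasing,

$$\mathbb E[\psi(NP_{m+1})\Delta]\le\mathcal A_N\le\mathbb E[\psi(NP_m)\Delta]\le\mathbb E\Delta. \tag{12}$$

Choose $r_0$ with $-\ln p_{r_0}(0)>R$. For $r\le r_0$ we have $\mathcal A_N\le Np_{r_0}(0)^m\to0$. For $r\ge r_0$, $\Delta$ is dominated by a copy of the integrable variable $\bar Y(r_0)$.

Take $r_0<r_-<r_\infty<r_+<\bar r$. By Lemma 2, $NP_m(r_-)\to0$ and $NP_{m+1}(r_+)\to\infty$ in probability. The $P_d$ increase with $r$, so (12) and Lemma 2 give:

* $\mathcal A_N\to0$ uniformly on $(0,r_-]$;
* $\mathcal A_N\le K(r_-)+o(1)$ uniformly on $[r_-,r_+]$;
* $\mathcal A_N\to K$ uniformly on $[r_+,\bar r]$.

The function $K$ is continuous and strictly decreasing, with $K(r_\infty)=R>0$. Letting $r_\pm\to r_\infty$ proves all the assertions. ∎

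In this regime, the limit height of the maximum is set by $m$ and $N$ alone, while its position depends on the dynamics. This agrees with the Mackey–Glass simulations of [5], in which $ApEn_{max}$ lost its discriminating power at large $m$ and $r_{max}$ retained it. We do not claim that this system is hyperbolic. Nor does the theorem exclude that the vanishing corrections to $ApEn_{max}$ carry information at finite $N$.

### 3.4. The threshold and the *K-S* entropy

Write $K_\sigma$ for the function of Lemma 2 at noise level $\sigma$. For pure noise of unit variance, that function is

$$K_0(\rho)=-\int\phi(x)\ln p_\rho(x)\,dx.$$

Let $h$ be the *K-S* entropy of the clean process $(s_{k\tau})$. It is the supremum of the entropy rates of its finite quantizations. If this process determines the state, then $h$ is $\tau$ times the *K-S* entropy of the system.

**Theorem 3.** *For a hyperbolic signal and all $\rho,\sigma>0$,*

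$$0\le K_\sigma(\sigma\rho)-K_0(\rho)\le h,\qquad\lim_{\sigma\to0}K_\sigma(\sigma\rho)=K_0(\rho)+h. \tag{13}$$

*Under the assumptions of Theorem 2, the statistic*

$$\hat h=ApEn_{max}-K_0(r_{max}/\sigma)$$

*converges in probability to a number $h_\sigma\in[0,\min(h,R)]$. Moreover, $h_\sigma\to\min(h,R)$ as $\sigma\to0$.*

*Proof.* Take $\tau=1$ as before. Let $s'$ be an independent copy of the signal, with expectation $\mathbb E'$, and put $\delta_k=(s_k-s'_k)/\sigma$. By Lemma 2,

$$
K_\sigma(\sigma\rho)-K_0(\rho)=-\lim_{d\to\infty}\frac1d\,\mathbb E\ln Z_d,\qquad Z_d=\mathbb E'\prod_{k=0}^{d-1}\frac{p_\rho(\xi_k+\delta_k)}{p_\rho(\xi_k)} .
$$

For a finite partition of the signal range into intervals, let $w$ and $w'$ be the label words of length $d$ of $s$ and $s'$. Let $H(w)$ be the entropy of $w$.

*Upper bound.* Use intervals of length at most $\varepsilon$. By (3) and symmetry,

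$$\mathbb E\ln[p_\rho(\xi+\delta)/p_\rho(\xi)]\ge-\delta^2/2.$$

Restrict $\mathbb E'$ to the event $w'=w$ and apply Jensen's inequality conditionally on that event. This gives

$$-\mathbb E\ln Z_d\le H(w)+d\varepsilon^2/(2\sigma^2).$$

Divide by $d$, and let $d\to\infty$ and then $\varepsilon\to0$. The upper bound in (13) follows.

*Lower bounds.* Put

$$\beta(\delta)=\int\frac{\phi(x)}{p_\rho(x)}\,p_\rho(x+\delta)\,dx .$$

The integral formula for $p_\rho$ shows that $\phi/p_\rho$ is even, integrable and decreasing in $|x|$. Both factors are thus mixtures of indicators of intervals, and these intervals overlap most when $\delta=0$. Hence $\beta\le\beta(0)=1$. By dominated convergence, $\beta(\delta)\to0$ as $|\delta|\to\infty$. Jensen's inequality over the noise gives

$$\mathbb E\ln Z_d\le\mathbb E\ln\mathbb E'\prod_k\beta(\delta_k)\le0,$$

which proves the first inequality in (13).

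Now take $M$ intervals whose end points have probability zero. Fix $\eta\in(0,1)$, and choose $b$ so that $\beta(\delta)\le\eta$ for $|\delta|\ge b$. Let $e_k$ be the indicator that $s_k$ lies within $b\sigma$ of an end point. If $D(w,w')$ is the Hamming distance, then

$$\prod_k\beta(\delta_k)\le\eta^{D(w,w')-\sum_ke_k}.$$

A further use of Jensen's inequality gives

$$
\mathbb E\ln\frac{\sum_{w'}\Pr(w')\,\eta^{D(w,w')}}{\Pr(w)}\le\ln\sum_{w,w'}\Pr(w')\,\eta^{D(w,w')}\le d\ln(1+M\eta).
$$

Consequently,

$$-\frac1d\,\mathbb E\ln Z_d\ge\frac{H(w)}d-\ln(1+M\eta)-\mathbb E[e_0]\ln\frac1\eta .$$

Let $d\to\infty$, then $\sigma\to0$ (so that $\mathbb Ee_0\to0$), and then $\eta\to0$. Refining the partition completes the proof of (13).

*The statistic.* Theorem 2 gives

$$h_\sigma=R-K_0(r_\infty/\sigma)=K_\sigma(r_\infty)-K_0(r_\infty/\sigma),$$

which lies in $[0,\min(h,R)]$ by (13). If $0<h'<\min(h,R)$, choose $\rho$ with $K_0(\rho)=R-h'$. By (13), $K_\sigma(\sigma\rho)>R$ for small $\sigma$. Then $r_\infty>\sigma\rho$, and so $h_\sigma>h'$. ∎

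For hyperbolic signals, this answers the question left open in [5]. When $R>h$,

$$\lim_{\sigma\to0}\ \lim_{N\to\infty}\frac{r_{max}}\sigma=K_0^{-1}(R-h).$$

A record of length $N$ can resolve $R\approx\ln N/m$ nats per coordinate of the delay vector. The dynamics uses $h$ of them, and $r_{max}$ is the resolution at which the noise uses the rest.

As an example, consider skew tent maps with peak at $b\in(0,1/2]$, observed with $\tau=1$. They all have the same amplitude distribution, and $h=-b\ln b-(1-b)\ln(1-b)$. For any two of them, with $R>\ln2$ and sufficiently weak noise, a threshold on $r_{max}$ has misclassification rate tending to zero. Their values of $ApEn_{max}$ have the same limit.

## 4. Conclusions

We have determined the limit behavior of $ApEn_{max}$ and $r_{max}$ in two regimes. For fixed $m$, the result covers every ergodic signal of finite variance at any positive noise level. The two estimators weight the lagged conditional mutual informations in complementary ways, and their joint use can reduce the error of a linear classifier from almost one half to almost exponentially small. For hyperbolic signals with $m$ proportional to $\ln N$, the limit of $ApEn_{max}$ is universal. The limit of $r_{max}$ is given by the inverse of the $\varepsilon$-entropy, and it recovers the *K-S* entropy for weak noise when $R>h$.

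These results are asymptotic. We have run no simulations and make no claim about the accuracy of the formulas at a given short length. The noise is assumed to be additive, white and Gaussian, and $\hat h$ requires its level to be known. Noiseless signals, dynamical noise and non-hyperbolic systems at large $m$ remain to be treated.
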